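\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Renormings and numerical radius]{Renormings and the Bishop-Phelps-Bollob\'as property for numerical radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Berg-Sims theorem on numerical radius attaining operators has no Bollob\'as version. On every infinite-dimensional superreflexive space, the uniformly convex norms which fail the Bishop-Phelps-Bollob\'as property for numerical radius are dense, and so are the uniformly smooth ones. Norms failing the property are dense on every infinite-dimensional Banach space. The property also fails for a real space which is both uniformly convex and uniformly smooth, and for an isometric predual of $\ell_1$; this answers two questions of Kim, Lee and Mart\'{\i}n. In the positive direction, every Banach space can be renormed to have numerical index arbitrarily close to one.
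\end{abstract}


\maketitle

\section{Introduction}

Throughout, $X$ is a Banach space over $\K=\R$ or $\mathbb{C}$, with unit ball $B_X$, unit sphere $S_X$, dual $X^*$ and algebra of bounded operators $\mathcal{L}(X)$. Put $\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}: x^*(x)=1\}$. The \emph{numerical radius} of $T\in\mathcal{L}(X)$ and the \emph{numerical index} of $X$ are
\[
v(T)=\sup\{|x^*Tx|:(x,x^*)\in\Pi(X)\},\qquad n(X)=\inf\{v(T):\|T\|=1\}.
\]
When the supremum is a maximum, $T$ is said to \emph{attain its numerical radius}.

I.~Berg and B.~Sims \cite{BS} proved that such operators are dense if $X$ is uniformly convex. The same conclusion was reached by C.~Cardassi \cite{Car} for uniformly smooth spaces and by M.~Acosta and R.~Pay\'a \cite{AP} under the Radon-Nikod\'ym property. It is false in general \cite{Pay}, although every real space satisfies it after renorming \cite{Aco}. The quantitative form of the problem, modelled on the one for the operator norm \cite{AAGM}, is the following.

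\begin{definition}[\cite{GK,KLM}]\label{def:main}
The space $X$ has the \emph{weak Bishop-Phelps-Bollob\'as property for numerical radius} (\emph{weak-BPBp-nu}) if to each $\eps>0$ corresponds $\eta>0$ with the following property. If $v(T)=1$, $(x,x^*)\in\Pi(X)$ and $|x^*Tx|>1-\eta$, then some $S\in\mathcal{L}(X)$ and $(y,y^*)\in\Pi(X)$ satisfy
\[
|y^*Sy|=v(S),\qquad \|S-T\|<\eps,\qquad \|y-x\|<\eps,\qquad \|y^*-x^*\|<\eps.
\]
If one can also require $v(S)=1$, then $X$ has the \emph{BPBp-nu}.
\end{definition}

The BPBp-nu holds in $c_0$ and $\ell_1$ \cite{GK}, in real $C(K)$ for metrizable $K$ \cite{AGR}, and in real $\ell_\infty$ \cite{KLMR}. It fails in the complex space $\ell_1\oplus_\infty c_0$ \cite{KLMR}. Our starting point is the paper \cite{KLM} by S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n. Besides treating $L_1(\mu)$, they proved that:
\begin{itemize}
\item uniform convexity together with uniform smoothness gives the weak-BPBp-nu;
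\item the two properties in Definition~\ref{def:main} coincide when $n(X)>0$;
\item a reflexive space has the BPBp-nu exactly when its dual has it;
\item every separable infinite-dimensional space has an equivalent norm without the weak-BPBp-nu.
\end{itemize}
They left open whether $n(X)>0$ is needed in the second statement, and whether reflexivity is needed in the third. The hypothesis $n(X)>0$ was later relaxed to the positivity of a second numerical index \cite{KLMM}. The norms in the fourth statement contain $\ell_1^2$ isometrically, so they are neither strictly convex nor smooth. For the operator norm, uniform convexity of the domain is sufficient, whatever the range \cite{KL}. One would therefore expect a quantitative Berg-Sims theorem. Our main result is that there is none, in any infinite-dimensional isomorphism class.

The paper is organized as follows. In section~\ref{sec:halves} we split the weak-BPBp-nu into two halves, and observe that uniform convexity gives one and uniform smoothness the other. Section~\ref{sec:main} contains the main theorem, which shows that neither hypothesis gives both. It also extends the renorming theorem of \cite{KLM} to arbitrary infinite-dimensional spaces, with arbitrarily small distortion. Sections \ref{sec:both} and \ref{sec:dual} answer the two questions of \cite{KLM}. In section~\ref{sec:index} we show that every Banach space has equivalent norms with numerical index arbitrarily close to $1$, which was known for spaces with a long biorthogonal system \cite{FMP}. In the real case these norms satisfy one half of the BPBp-nu. We do not decide whether every Banach space can be renormed to have the whole property.

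We write $x^*\otimes x$ for the operator $z\mapsto x^*(z)x$. A functional $z^*\in S_{X^*}$ \emph{supports} $z\neq0$ if $z^*(z)=\|z\|$. A set of equivalent norms is \emph{dense} if every equivalent norm can be approximated by its members uniformly on bounded sets.

\section{The two halves of the property}\label{sec:halves}

\begin{definition}
The \emph{vector half} of the weak-BPBp-nu is the property obtained by deleting the condition $\|y^*-x^*\|<\eps$ from its definition. The \emph{functional half} is obtained by deleting $\|y-x\|<\eps$.
\end{definition}

A space failing either half fails the weak-BPBp-nu. If $X$ is reflexive, the correspondence $(x,x^*,T)\mapsto(x^*,x,T^*)$ shows that $X$ has one half if and only if $X^*$ has the other. The rank-one perturbation used in \cite{KLM} gives the following.

\begin{proposition}\label{prop:halves}
Uniformly convex spaces have the vector half, and uniformly smooth spaces have the functional half.
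\end{proposition}

\begin{proof}
By duality, it suffices to prove the first assertion. Let $0<\eta<t=\eps/2$, $v(T)=1$ and $|x^*Tx|>1-\eta$. Multiplying $T$ by a scalar of modulus one, we may assume that $x^*Tx\geq0$. Then $T_1=T+t\,x^*\otimes x$ satisfies $v(T_1)>1+t-\eta$. By \cite{BS}, there is $S$ with $\|S-T_1\|<\eta$ which attains its numerical radius at some $(y,y^*)$. Rotating this pair, we may assume that $x^*(y)\geq0$. Now
\[
1+t-2\eta<|y^*Sy|\leq 1+t\,x^*(y)+\eta,
\]
so $\|x+y\|>2-3\eta/t$. If $\eta$ is small enough, uniform convexity gives $\|x-y\|<\eps$. Also $\|S-T\|<\eps$.
\end{proof}

\section{Uniformly convex spaces failing the property}\label{sec:main}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $X$ be an infinite-dimensional real or complex Banach space.
\begin{enumerate}
\item[(a)] The equivalent norms on $X$ failing the vector half of the weak-BPBp-nu are dense.
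\item[(b)] If $X$ is superreflexive, the uniformly smooth norms failing the vector half are dense.
\item[(c)] If $X$ is superreflexive, the uniformly convex norms failing the functional half are dense.
\end{enumerate}
\end{theorem}

Finite-dimensional spaces have the BPBp-nu \cite{KLM}, so we get a characterization.

\begin{corollary}
A Banach space is finite-dimensional if and only if it has the BPBp-nu for all norms sufficiently close to the given one. A superreflexive space is finite-dimensional if and only if it has the BPBp-nu for all its uniformly convex equivalent norms.
\end{corollary}

The proof uses spheres which are locally cylinders over a slightly curved two-dimensional sphere. The first lemma restricts the action on the flat directions of an operator which attains its numerical radius on such a cylinder. The idea of testing a maximum along flat directions comes from \cite{Pay,AAP,CMM}, where it is applied to $\ell_\infty$-sums. The version below is local and quantitative, and needs no differentiability.

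\begin{lemma}\label{lem:cylinder}
Let $(y,y^*)\in\Pi(X)$ and $r>0$. Suppose that $R:X\to\K^2$ is a bounded linear surjection, that $\nu$ is a strictly convex norm on $\K^2$, and that
\[
\|z\|=\nu(Rz)\qquad\text{whenever }\|z-y\|\leq2r.
\]
Then $y^*$ vanishes on $\ker R$. If moreover $S\in\mathcal{L}(X)$ satisfies $|y^*Sy|=v(S)$, and $\psi\in X^*$ vanishes at $y$ and on $\ker R$, then
\[
r\,|\psi(Sd)|\leq|\psi(Sy)|\qquad(d\in B_X\cap\ker R).
\]
\end{lemma}

\begin{proof}
Let $z\neq0$ satisfy $\|z-y\|\leq r$, let $z^*$ support $z$, and let $d\in B_X\cap\ker R$. For every scalar $t$ with $|t|\leq r$ we have $\|z+td\|=\|z\|$. Hence $z^*(d)=0$, and $z^*$ supports $z+td$. Taking $z=y$ proves the first assertion.

For the second, we may assume that $\psi\neq0$ and $y^*Sy=v(S)$. Put $A=S-v(S)\,\mathrm{Id}$. With $z$, $z^*$ and $t$ as above, $|z^*S(z+td)|\leq v(S)\|z\|$. Choosing $t$ suitably, we obtain
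\begin{equation}\label{eq:flat}
\re z^*(Az)+r\,|z^*(Sd)|\leq0 .
\end{equation}
Since $y^*(Ay)=0$, this gives $y^*(Sd)=0$.

The functionals $y^*$ and $\psi$ form a basis of $(\ker R)^\perp$. Fix $w$ with $y^*(w)=0$ and $\psi(w)=1$. For small $s>0$, let $z_\pm=y\pm sw$, and let
\[
z_\pm^*=a_\pm y^*+b_\pm\psi
\]
support $z_\pm$. Then $|a_\pm|=|z_\pm^*(y)|\leq1$ and $a_\pm\pm sb_\pm=\|z_\pm\|\geq1$. It follows that
\[
\|z_\pm\|\leq1+s|b_\pm|\qquad\text{and}\qquad|a_\pm-1|\leq2s|b_\pm| .
\]
The vectors $Ry$ and $Rw$ are linearly independent, so strict convexity gives $\|z_+\|+\|z_-\|>2$. Therefore $b:=|b_+|+|b_-|>0$. We have
\[
z_\pm^*(Az_\pm)=b_\pm\psi(Sy)\pm sa_\pm y^*(Aw)\pm sb_\pm\psi(Aw),\qquad z_\pm^*(Sd)=b_\pm\psi(Sd).
\]
Add the inequalities \eqref{eq:flat} for $z_+$ and $z_-$, use $|a_+-a_-|\leq2sb$, and divide by $b$. The result is
\[
r\,|\psi(Sd)|\leq|\psi(Sy)|+2s^2|y^*(Aw)|+s\,|\psi(Aw)| .
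\]
Now let $s\to0$.
\end{proof}

\begin{definition}
Let $0<r,\eta\leq1$. A point $x\in S_X$ is the centre of an \emph{$(r,\eta)$-cap} if there are a bounded linear surjection $R:X\to\K^2$, a strictly convex norm $\nu$ on $\K^2$, a functional $\varphi\in B_{X^*}$ and a vector $w\in X$ such that
\begin{enumerate}
\item[(i)] $\|z\|=\nu(Rz)$ whenever $\|z-x\|\leq3r$;
\item[(ii)] $\varphi$ vanishes at $x$ and on $\ker R$, and $|\varphi(w)|\geq r$;
\item[(iii)] $\|x+\zeta w\|\leq1+\eta$ whenever $|\zeta|\leq1$.
\end{enumerate}
\end{definition}

Thus $w$ is almost a flat direction, but it is far from the exactly flat ones. The operator in the next proof sends an exactly flat direction to $w$.

\begin{lemma}\label{lem:caps}
Let $\dim X\geq3$. Suppose that, for some fixed $r$, the space $X$ has $(r,\eta)$-caps with $\eta$ arbitrarily small. Then $X$ fails the vector half of the weak-BPBp-nu.
\end{lemma}

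\begin{proof}
Consider an $(r,\eta)$-cap, let $x^*$ support its centre $x$, and fix $d\in S_X\cap\ker R$. By Lemma~\ref{lem:cylinder}, $x^*(d)=0$. Hence $\|d-\alpha x\|\geq\max\{|\alpha|,1-|\alpha|\}\geq1/2$ for every scalar $\alpha$, and there is $g\in B_{X^*}$ with $g(x)=0$ and $g(d)\geq1/2$. Let
\[
T_0=x^*\otimes x+g\otimes w .
\]
By (iii) and convexity, $\|T_0\|\leq1+\eta$. Since $T_0x=x$, we get $1\leq v(T_0)\leq1+\eta$. The operator $T=T_0/v(T_0)$ then satisfies $v(T)=1$, $\|T\|\leq 2$ and
\[
x^*Tx>1-\eta,\qquad\varphi(Tx)=0,\qquad|\varphi(Td)|\geq r/4 .
\]

Put $\eps=r^2/50$, which does not depend on $\eta$. Suppose that $S$ attains its numerical radius at $(y,y^*)$, with $\|S-T\|<\eps$ and $\|y-x\|<\eps$. Lemma~\ref{lem:cylinder} applies at $y$, with $\psi=\varphi-\varphi(y)y^*$. Since $\|\psi-\varphi\|<\eps$ and $\|S\|\leq3$, we have
\[
|\psi(Sy)|\leq6\eps\qquad\text{and}\qquad|\psi(Sd)|\geq r/4-4\eps .
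\]
The lemma gives $r^2/4\leq10\eps=r^2/5$, a contradiction.
\end{proof}

It remains to cut infinitely many caps of a fixed size in a given ball. We place them as facets are placed in renormings with property $\beta$ \cite{Par}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (c) follows from (b) applied to $X^*$. We prove (a) and (b) together. Let $\|\cdot\|_0$ be the norm to be approximated, and fix $x_0$ and $g_0\in X^*$ of norm one with $g_0(x_0)=1$. Take a normalized basic sequence $(e_k)$ in $\ker g_0$. Extend its coefficient functionals to $f_k\in X^*$ with $f_k(x_0)=0$ and $\|f_k\|_0\leq K$, for some $K\geq1$.

\emph{Step 1: cutting the ball.} For $0<\tau<1$ and $n\geq1$, define
\[
\gamma_n=(1+2\tau)(g_0+\tau f_{2n}),\qquad\varphi_n=f_{2n+1},\qquad u_n=\frac{x_0+\tau e_{2n}}{(1+2\tau)(1+\tau^2)} .
\]
The operator $R_n=(\gamma_n,\varphi_n):X\to\K^2$ maps $u_n$ to $(1,0)$ and $e_{2n+1}$ to $(0,1)$. Let
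\[
p_n(z)=\Bigl(|\gamma_n(z)|^2+\frac{\tau^2}{n}|\varphi_n(z)|^2\Bigr)^{1/2},\qquad p(z)=\max\Bigl\{\|z\|_0,\ \sup_np_n(z)\Bigr\}.
\]
Then $\|\cdot\|_0\leq p\leq L\|\cdot\|_0$, where $L=(1+2\tau)(1+\tau K)+\tau K$ tends to $1$ as $\tau\to0$. We have $p_n(u_n)=1$, whereas $\|u_n\|_0$ and all $p_m(u_n)$ with $m\neq n$ are at most $\theta=(1+\tau^2)^{-1}$. Hence, with $\rho=(1-\theta)/(2L)$,
\begin{equation}\label{eq:local}
p(z)=p_n(z)\qquad\text{whenever }\|z-u_n\|_0\leq\rho .
\end{equation}

\emph{Step 2: smoothing.} Put $\sigma=\rho/(20L)$. In case (a), let $q=\|\cdot\|_0$ and $\lambda=0$. In case (b), let $0<\lambda\leq\sigma$, and let $q\geq\|\cdot\|_0$ be an equivalent norm which is both uniformly convex and uniformly smooth. Every superreflexive space has such a norm \cite[Chapters II and IV]{DGZ}. Let $\|\cdot\|$ be the norm whose unit ball is
\[
B=B_p+\lambda B_q .
\]
In case (b) this set is closed by reflexivity. Its dual norm $p^*+\lambda q^*$ is uniformly convex because $q^*$ is, so $\|\cdot\|$ is uniformly smooth. In both cases,
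\[
(1+\lambda)^{-1}\|\cdot\|_0\leq\|\cdot\|\leq L\|\cdot\|_0 ,
\]
so $\|\cdot\|$ is as close to $\|\cdot\|_0$ as we wish.

\emph{Step 3: the cylinders survive.} Let $D_n=\{\xi\in\K^2:|\xi_1|^2+\tau^2|\xi_2|^2/n\leq1\}$, and let $\nu_n$ be the norm on $\K^2$ with unit ball $D_n+\lambda R_n(B_q)$. This norm is strictly convex. Indeed, in case (b) the body $R_n(B_q)$ is strictly convex, being the image of a weakly compact strictly convex ball, and a sum of two strictly convex bodies is strictly convex. We claim that
\begin{equation}\label{eq:cyl}
\|z\|=\nu_n(R_nz)\qquad\text{whenever }\|z-u_n\|_0\leq2\sigma .
\end{equation}
The inequality $\geq$ holds everywhere, since $R_n(B_p)\subset D_n$. For the converse, put $t=\nu_n(R_nz)$. As $R_n(B_q)\subset LD_n$, we have $p_n(z)/(1+\lambda L)\leq t\leq p_n(z)$. Thus $|t-1|\leq3L\sigma$, and
\[
\|z/t-u_n\|_0\leq\frac{5L\sigma}{1-3L\sigma}\leq\frac\rho2 .
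\]
By the definition of $t$, there is $b\in B_q$ with $p_n(z/t-\lambda b)\leq1$. By \eqref{eq:local}, $z/t-\lambda b\in B_p$. So $z/t\in B$, which proves \eqref{eq:cyl}.

\emph{Step 4: the caps.} In case (b), choose $b_n\in B_q$ with $\gamma_n(b_n)=q^*(\gamma_n)$. In case (a), let $b_n=0$. The point $x_n=u_n+\lambda b_n$ belongs to $B$, and $\gamma_n(x_n)=1+\lambda q^*(\gamma_n)=\sup_B|\gamma_n|$. Hence $\|x_n\|=1$, and $x_n^*=\gamma_n/\gamma_n(x_n)$ supports $x_n$.

We check that $x_n$ is the centre of an $(r,1/n)$-cap, with $R=R_n$, $\nu=\nu_n$ and
\[
r=\min\Bigl\{\frac\sigma6,\frac{\rho}{4K}\Bigr\},\qquad w=\rho\,e_{2n+1},\qquad\varphi=\frac{\varphi_n-\varphi_n(x_n)x_n^*}{4K}.
\]
If $\|z-x_n\|\leq3r$, then $\|z-u_n\|_0\leq2\sigma$, so (i) follows from \eqref{eq:cyl}. Since $\|\varphi_n\|\leq2K$, we have $\|\varphi\|\leq1$. Also $\varphi(w)=\rho/(4K)$, which gives (ii). Finally, \eqref{eq:local} shows that $p(u_n+\zeta w)\leq1+1/n$ for $|\zeta|\leq1$. Therefore $x_n+\zeta w\in(1+1/n)B$, which is (iii). As $r$ does not depend on $n$, Lemma~\ref{lem:caps} completes the proof.
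\end{proof}

\section{A space which is both uniformly convex and uniformly smooth}\label{sec:both}

When both hypotheses are present, the weak-BPBp-nu holds. So does the BPBp-nu if the scalars are complex, or if the space is a real Hilbert space \cite{KLM,KLMM}. For other real spaces, the normalization of $S$ may be impossible.

\begin{theorem}\label{thm:both}
There are norms on real $\ell_2$, arbitrarily close to the usual one and with moduli of convexity and smoothness of power type $2$, which fail the BPBp-nu. In particular, the weak-BPBp-nu does not imply the BPBp-nu.
\end{theorem}

\begin{proof}
For $n\geq2$, choose a $C^\infty$ function $k_n:\R\to[-1,1]$ such that
\[
k_n(\theta+\pi/6)=-k_n(\theta),\qquad k_n(0)=1,\qquad k_n=1-1/n\ \text{ on }[\pi/24,\pi/8].
\]
Its primitive $G_n(\theta)=\int_0^\theta k_n$ has period $\pi/3$, and $|G_n|\leq1$. Write $e_\theta=(\cos\theta,\sin\theta)$, and define
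\[
N_n(te_\theta)=t\exp\bigl(\delta_nG_n(\theta)\bigr)\qquad(t\geq0).
\]
Choose $0<\delta_n\leq n^{-4}$ so small that, away from the origin, the Hessian of $N_n^2/2$ has its eigenvalues in $[1/2,2]$. Then $N_n$ is a norm. Let $X$ be the $\ell_2$-sum of the planes $E_n=(\R^2,N_n)$. Its norm is within a factor $\exp(\sup_n\delta_n)$ of the Hilbert norm $|\cdot|$. Summing second differences over the planes gives
\[
|h|^2\leq\|z+h\|^2+\|z-h\|^2-2\|z\|^2\leq4|h|^2\qquad(z,h\in X).
\]
This proves the assertion on the moduli, so $X$ has the weak-BPBp-nu by \cite{KLM}.

Fix $n$, write $k=k_n$ and $\delta=\delta_n$, and decompose $X=E_n\oplus_2Y$. All $O$-constants below are absolute. Let $J$ be the rotation of $\R^2$ by $\pi/2$. The elements of $\Pi(E_n)$ are the pairs
\[
u_\theta=\exp(-\delta G_n(\theta))\,e_\theta,\qquad u_\theta^*=\exp(\delta G_n(\theta))\bigl(e_\theta+\delta k(\theta)Je_\theta\bigr).
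\]
Both vectors equal $e_\theta+O(\delta)$, and $u_\theta^*(Ju_\theta)=\delta k(\theta)$. The elements of $\Pi(X)$ are the pairs
\[
z=(cu_\theta,sw),\qquad z^*=(cu_\theta^*,sw^*),
\]
where $s\in[-1,1]$, $c=\sqrt{1-s^2}$ and $(w,w^*)\in\Pi(Y)$. The operator $T=\delta^{-1}J\oplus0$ satisfies $z^*Tz=c^2k(\theta)$. Hence $v(T)=1$, and $x^*Tx=1-1/n$ for $x=(u_{\pi/12},0)$ and $x^*=(u_{\pi/12}^*,0)$.

Suppose that $v(S)=1$ and that $U=S-T$ has norm less than $1/20$. Using the blocks $U_{ij}$ of $U$ and the Euclidean inner product of $\R^2$, put
\[
Q(\theta)=\langle U_{11}e_\theta,e_\theta\rangle,\qquad M_w(\theta)=\langle U_{12}w,e_\theta\rangle+w^*(U_{21}e_\theta).
\]
Then
\begin{equation}\label{eq:exp}
z^*Sz=c^2k(\theta)+c^2Q(\theta)+csM_w(\theta)+s^2w^*(U_{22}w)+O(\delta),
\end{equation}
and this quantity always lies in $[-1,1]$.

First take $s=0$. At the angles $0,\pi/3,2\pi/3$ we have $k=1$, so $Q\leq O(\delta)$ there. At $\pi/6,\pi/2,5\pi/6$ we have $k=-1$, so $Q\geq-O(\delta)$ there. The mean of $Q$ over either triple is half the trace of $U_{11}$. Consequently $Q=O(\delta)$ on the first triple. These three values determine the quadratic form, so $Q=O(\delta)$ everywhere.

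Next take $s=\pm\sqrt\delta$ and $\theta\in\{0,\pi/3\}$ in \eqref{eq:exp}. We find that $M_w=O(\sqrt\delta)$ at these two angles. Since $M_w(\theta)$ is linear in $e_\theta$, the same estimate holds for all $\theta$ and $w$.

Finally, let $(z,z^*)\in\Pi(X)$ satisfy $\|z-x\|<1/20$. Its angle satisfies $|\theta-\pi/12|\leq\arcsin(1/10)<\pi/24$, so $k(\theta)=1-1/n$. By \eqref{eq:exp},
\[
|z^*Sz|\leq c^2\Bigl(1-\frac1n\Bigr)+\frac{s^2}{20}+O(\sqrt\delta)\leq1-\frac1n+O(n^{-2}).
\]
For large $n$ this is less than $1$. Thus no $\eta>0$ works for $\eps=1/20$.
\end{proof}

\section{Duality}\label{sec:dual}

The space $\ell_1$ has the BPBp-nu \cite{GK}. The next result therefore shows that the duality theorem of \cite{KLM} does not extend to non-reflexive spaces.

\begin{theorem}\label{thm:dual}
Over either scalar field, there is a space $X$ which fails the weak-BPBp-nu and whose dual is isometric to $\ell_1$.
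\end{theorem}

\begin{proof}
Let $c$ be the space of convergent sequences, and set
\[
W=\Bigl\{w\in c:\lim w=\sum_{i\geq1}2^{-i}w_i\Bigr\},\qquad X=W\oplus_\infty c .
\]
The space $W$ is one of the preduals of $\ell_1$ studied in \cite{CMP}. Let us recall the reason. Every functional on $W$ is a summable combination of coordinates. Also, any $w_1,\dots,w_m$ of modulus at most one extend to an element of $B_W$ by the constant tail
\[
(1-2^{-m})^{-1}\sum_{i\leq m}2^{-i}w_i .
\]
So $X^*$ is isometric to $\ell_1$. Its unit vector basis consists of the coordinates of $W$, the coordinates $\delta_m(w,z)=z_m$, and the functional $x^*(w,z)=\lim z$. Moreover, $n(X)\geq n(X^*)=1$ by \cite{DMPW}.

Let $T(w,z)=(0,w)$, so that $v(T)=\|T\|=1$. For $k\geq2$, let $w^k\in B_W$ be the above extension of the $k$-tuple $(1,\dots,1,-1)$, and put $x_k=(w^k,\mathbf1)$. Then $(x_k,x^*)\in\Pi(X)$, and
\[
x^*Tx_k=\frac{1-3\cdot2^{-k}}{1-2^{-k}}\longrightarrow1 .
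\]
Suppose that $S$ attains its numerical radius at $(y,y^*)$, and that $\|S-T\|$, $\|y-x_k\|$ and $\|y^*-x^*\|$ are all less than $1/2$. The coefficient of $y^*$ on the basis vector $x^*$ is non-zero. Since $|y^*Sy|=\|S\|$, this forces $|x^*Sy|=\|S\|$. In other words, $|\delta_m(Sy)|\to\|S\|$.

Write $y=(w,z)$. As $\re w_1>0>\re w_k$, the number $t_0=(1-|\lim w|)/2$ is positive. Let $h_m\in S_W$ be the extension of the $m$-tuple $(0,\dots,0,1)$. For large $m$, we have $y+t(h_m,0)\in B_X$ whenever $|t|\leq t_0$. On the other hand, $\delta_m(T(h_m,0))=1$, so $|\delta_m(S(h_m,0))|\geq1/2$. It follows that
\[
\|S\|\geq|\delta_m(Sy)|+t_0/2
\]
for all large $m$, a contradiction.
\end{proof}

We do not know whether the BPBp-nu always passes from $X$ to $X^*$.

\section{Renormings with large numerical index}\label{sec:index}

Let $\mathcal{N}(X)$ be the set of numerical indices of all equivalent norms on $X$, where $\dim X\geq2$. C.~Finet, M.~Mart\'{\i}n and R.~Pay\'a \cite{FMP} proved that the index depends continuously on the norm. They deduced that $\mathcal{N}(X)$ is an interval, with minimum $0$ in the real case and $1/e$ in the complex case. They also showed that its supremum is $1$ if $X$ has a biorthogonal system whose cardinality is the density character of $X$. For a general real space, their lower bound for the supremum is $1/3$; see also \cite{KMP,KLMM}. We remove the extra hypothesis, and obtain at the same time a quantitative form of Acosta's renorming theorem \cite{Aco}.

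\begin{theorem}\label{thm:index}
For every infinite-dimensional Banach space $X$ and every $\alpha<1$, there is an equivalent norm on $X$ with numerical index greater than $\alpha$. In the real case, it can be chosen to have the vector half of the weak-BPBp-nu.
\end{theorem}

Together with Theorem~\ref{thm:main} and the results just quoted, this gives the following.

\begin{corollary}
For every infinite-dimensional $X$, the set $\mathcal{N}(X)$ contains $[0,1)$ in the real case and $[1/e,1)$ in the complex case. The indices of the norms failing the weak-BPBp-nu are dense in $\mathcal{N}(X)$.
\end{corollary}

Recall that $X$ has \emph{property $\beta$ with constant $\rho<1$} \cite{Lin} if there are pairs $(x_i,\gamma_i)\in\Pi(X)$, $i\in I$, such that $\|x\|=\sup_i|\gamma_i(x)|$ for all $x$, and $|\gamma_k(x_i)|\leq\rho$ for $k\neq i$. J.~Partington \cite{Par} showed that every space can be renormed to have this property. We refine his transfinite method so as to make $\rho$ small. Theorem~\ref{thm:index} is an immediate consequence of the next two lemmas.

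\begin{lemma}
For every $0<\rho<1$, each infinite-dimensional Banach space has an equivalent norm with property $\beta$ with constant $\rho$.
\end{lemma}

\begin{proof}
Call $G\subset B_{X^*}$ \emph{norming} if $x\mapsto\sup_{g\in G}|g(x)|$ is an equivalent norm. Let $\kappa$ be the least cardinality of a norming set; it is infinite. Fix a norming set $\{g_\xi:\xi<\kappa\}$ and an integer $N>4$ with $4/(N-4)\leq\rho$. Order $I=\kappa\times\{1,\dots,N\}$ lexicographically, so that each index has fewer than $\kappa$ predecessors.

We construct recursively $e_i\in S_X$ and $f_i\in3B_{X^*}$ with
\[
f_i(e_i)=1,\qquad|f_k(e_i)|\leq1/N\quad(k\neq i).
\]
At step $i$, let $Y$ be the span of the preceding vectors. There is a set $H\subset B_{X^*}$ of cardinality less than $\kappa$ such that $\sup_{h\in H}|h(y)|\geq\frac34\|y\|$ on $Y$; it can be taken finite when $Y$ is finite-dimensional. Add to $H$ the functionals $f_k/3$ with $k<i$. By the minimality of $\kappa$, the enlarged set is not norming. So there is $e_i\in S_X$ with $|h(e_i)|\leq1/(3N)$ for every $h\in H$. Considering separately $\|y\|\leq2/3$ and $\|y\|>2/3$, we see that $\dist(e_i,Y)\geq1/3$. Hence we can choose $f_i\in3B_{X^*}$ which vanishes on $Y$ and has $f_i(e_i)=1$.

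Now set
\[
\gamma_{(\xi,j)}=f_{(\xi,j)}-\frac1N\sum_{l=1}^Nf_{(\xi,l)}+\frac1Ng_\xi .
\]
These functionals are uniformly bounded, and their average over $j$ is $g_\xi/N$. So $\sup_i|\gamma_i(x)|$ is an equivalent norm. Also $|\gamma_i(e_i)-1|\leq4/N$, and $|\gamma_k(e_i)|\leq4/N$ for $k\neq i$. The vectors $x_i=e_i/\gamma_i(e_i)$ complete the required family.
\end{proof}

Part (a) of the next lemma is essentially in \cite{FMP}. Part (b) makes quantitative the perturbation argument of \cite{Lin,Aco}.

\begin{lemma}
Let $X$ have property $\beta$ with constant $\rho$.
\begin{enumerate}
\item[(a)] $n(X)\geq(1-\rho)/(1+\rho)$.
\item[(b)] If $X$ is real, it has the vector half of the weak-BPBp-nu.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\lambda=(1-\rho)/(1+\rho)$, and fix $x\in B_X$ and $i\in I$. For $|\omega|=1$, let $z_\omega=\lambda x+(\omega-\lambda\gamma_i(x))x_i$. Then $\gamma_i(z_\omega)=\omega$, while $|\gamma_k(z_\omega)|\leq\lambda+(1+\lambda)\rho=1$ for $k\neq i$. Thus $(z_\omega,\overline\omega\gamma_i)\in\Pi(X)$. If $\gamma_i(x)\in\R\omega$, then $\lambda x$ lies on the segment joining $z_\omega$ and $z_{-\omega}$. Hence $\lambda|\gamma_i(Tx)|\leq v(T)$ for every $T\in\mathcal{L}(X)$, and (a) follows.

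(b) Let $F_i=\{z\in B_X:\gamma_i(z)=1\}$. Suppose that $z\in B_X$ and $\gamma_i(z)\geq1-s$, with $s$ small, and put $t=\rho s/(1-\rho)$. Then
\[
(1-t)z+\bigl(1-(1-t)\gamma_i(z)\bigr)x_i
\]
belongs to $F_i$ and lies within $s+2t$ of $z$.

Next let $U\in\mathcal{L}(X)$, $(x,x^*)\in\Pi(X)$ and $a>0$. There are $i\in I$ and a sign $\omega$ with
\[
\omega\gamma_i(x+aUx)>1+a\,x^*(Ux)-a^2 .
\]
Then $\omega\gamma_i(Ux)>x^*(Ux)-a$ and $\omega\gamma_i(x)>1-2a\|U\|-a^2$. Taking $a$ small and using the previous paragraph, we find, for any $\eta>0$, an index $i$, a sign $\omega$ and a point $z\in F_i$ with
\begin{equation}\label{eq:facet}
\|z-\omega x\|<\eta,\qquad\gamma_i(Uz)>x^*(Ux)-\eta .
\end{equation}
Applying this to $\pm U$ gives $v(U)=\sup\{|\gamma_k(Uz)|:k\in I,\ z\in F_k\}$.

Now let $0<\eta<1$, $v(T)=1$ and $|x^*Tx|>1-\eta/2$. We may assume that $x^*Tx>0$. Take $i$, $\omega$ and $z$ as in \eqref{eq:facet} for $U=T$. The functional $\varphi=T^*\gamma_i$ satisfies $|\varphi|\leq1$ on $F_i$, and $\varphi(z)>1-\eta$. The Br{\o}ndsted-Rockafellar theorem \cite{BR}, applied to the closed convex set $F_i$, gives $y\in F_i$ and $\psi\in X^*$ with
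\[
\|y-z\|\leq\sqrt\eta,\qquad\|\psi-\varphi\|\leq\sqrt\eta,\qquad\psi(y)=\sup_{F_i}\psi .
\]
In particular, $\psi(y)\geq\psi(z)\geq1-2\sqrt\eta$. Put $\mu=3\sqrt\eta/(1-\rho)$ and
\[
S=T+(\psi-\varphi+\mu\gamma_i)\otimes x_i .
\]
On $F_i$, the functional $S^*\gamma_i$ takes values between $-1$ and $\gamma_i(Sy)=\psi(y)+\mu\geq1$. On $F_k$ with $k\neq i$,
\[
|S^*\gamma_k|\leq1+\rho(\sqrt\eta+\mu)\leq1-2\sqrt\eta+\mu\leq\gamma_i(Sy).
\]
So $S$ attains its numerical radius at $(\omega y,\omega\gamma_i)$. Since $\|S-T\|\leq\sqrt\eta+\mu$ and $\|\omega y-x\|\leq2\sqrt\eta$, the proof is finished.
\end{proof}

Only the endpoint $1$ of $\mathcal{N}(X)$ now depends on the space. It is attained for every separable space containing $c_0$ \cite{BKMM}, and \cite[Problem~20]{KMP} asks whether it is inherited from an arbitrary infinite-dimensional subspace. The method of \cite{LMP} gives a negative answer outside the separable setting.

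\begin{example}
{\slshape If $\Gamma$ is uncountable, neither of the real spaces $\ell_1\oplus\ell_2(\Gamma)$ and $c_0\oplus\ell_2(\Gamma)$ has an equivalent norm with numerical index one.}

Suppose that $X$ is such a renorming. In the first case, let $Z=X$ and let $A$ be the set of denting points of $B_X$. In the second case, let $Z=X^*$ and let $A$ be the set of weak$^*$-denting points of $B_{X^*}$. By the Radon-Nikod\'ym property of $Z$, the convex hull of $A$ is dense in $B_Z$, for the norm in the first case and for the weak$^*$ topology in the second. Hence $A$ is uncountable. By \cite[Lemma~1]{LMP}, $|z^*(a)|=1$ for every $a\in A$ and every extreme point $z^*$ of $B_{Z^*}$.

In both cases $Z$ is isomorphic to $\ell_1\oplus\ell_2(\Gamma)$. Since $\ell_1$ is separable and $\ell_2(\Gamma)$ is reflexive, $A$ contains a weakly convergent sequence $(a_n)$ of distinct points. The vectors $d_n=a_{2n}-a_{2n+1}$ are weakly null, and extreme functionals take only the values $0,\pm2$ on them. Thus $\|d_n\|=2$, and $\sum_n|z^*(d_n)|<\infty$ for every extreme point $z^*$ of $B_{Z^*}$. By Elton's theorem \cite{Elt}, a space with a divergent series of this kind contains $c_0$. This is impossible, because $Z$ is weakly sequentially complete.
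\end{example}

We do not know whether every separable space containing $\ell_1$ can be renormed to have numerical index one.

\end{document}
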